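\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\kout}{\mathcal G_{k\text{-out}}}
\DeclareMathOperator{\Bin}{Bin}
\DeclareMathOperator{\In}{In}

\title{A short proof of the packing theorem for rainbow $k$-outs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parskip}{1ex plus 0.5ex minus 0.2ex}
\maketitle

\begin{abstract}
Fix $k$, let $G$ be an $n$-vertex graph, and suppose that $\delta(G)p=\omega(\log n)$. Retain every edge of $G$ with probability $p$ and give it one of $kn$ colors at random. A theorem of Ferber, Kronenberg, Mousset and Shikhelman states that the resulting graph typically contains $(1-o(1))\delta(G)p/(2k)$ edge-disjoint rainbow subgraphs, each of which has any given increasing property with at least the probability that a random $k$-out subgraph of $G$ has it, up to an error of $n^{-\omega(1)}$. We give a short proof, using only Chernoff's bound and textbook facts about graphs. It also shows that the assumption that the property is increasing can be dropped. Finally, we observe that a comparison lemma in the original proof fails for some $G$; our argument does not need it.
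\end{abstract}

\section{Introduction}

We study the following randomly colored random graph. Given a graph $G$, a probability $p$ and a positive integer $c$, keep each edge of $G$ with probability $p$ and assign to each kept edge a uniformly random color from $[c]=\{1,\dots,c\}$, all choices being independent. The distribution of the outcome is denoted by $\mathcal G_c(G,p)$, or by $\mathcal G(G,p)$ if the colors are ignored. A subgraph is \emph{rainbow} if no two of its edges have the same color.

Cooper and Frieze~\cite{CF} proved that $\mathcal G_c(K_n,p)$ typically has a rainbow Hamilton cycle once $c$ and $p$ are large constant multiples of $n$ and $\log n/n$. Frieze and Loh~\cite{FL} brought both constants down to $1+o(1)$. Ferber and Krivelevich~\cite{FK} sharpened the bound on $p$, and also found $(1-\eps)np/2$ edge-disjoint rainbow Hamilton cycles when $p=\omega(\log n/n)$ and $c=C(\eps)n$.

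A general approach to such packing problems was proposed by Ferber, Kronenberg, Mousset and Shikhelman~\cite{FKMS}. It is based on the model $\kout(G)$, in which every vertex of $G$ independently picks a uniformly random set of $k$ edges incident with it, and the subgraph consists of all edges picked at least once. These sparse graphs often contain spanning structures: see Walkup~\cite{W} for perfect matchings, and Bohman and Frieze~\cite{BF} and Frieze and Johansson~\cite{FJ} for Hamilton cycles. The main theorem of~\cite{FKMS}, later applied by Anastos and Frieze~\cite{AF} to randomly perturbed graphs, reads as follows.

\begin{theorem}[{\cite[Theorem 1.2]{FKMS}}]\label{thm:main}
Fix $\eps>0$ and an integer $k\ge2$, and let $\mathcal P$ be a monotone increasing graph property. Suppose that $G$ has $n$ vertices, that $\delta(G)=\omega(\log n)$, and that $p\in(0,1]$ satisfies $p=\omega(\log n/\delta(G))$. Then w.h.p.\ $H\sim\mathcal G_{kn}(G,p)$ can be generated as a union $H_0\cup H_1\cup\dots\cup H_t$, where
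\begin{enumerate}[(i)]
\item the graphs $H_0,\dots,H_t$ are edge-disjoint,
\item $t=(1-\eps)\delta(G)p/(2k)$,
\item each of $H_1,\dots,H_t$ is rainbow, and
\item $\Pr[\kout(G)\models\mathcal P]\le\Pr[H_i\models\mathcal P]+n^{-\omega(1)}$ for all $i\in[t]$.
\end{enumerate}
\end{theorem}

Our aim is to give a short proof of this theorem. We obtain it in a slightly stronger form, which mentions no property.

\begin{theorem}\label{thm:exact}
Fix $\eps\in(0,1)$ and an integer $k\ge1$. Let $G$ have $n$ vertices, let $p\in(0,1]$ satisfy $\delta(G)p=\omega(\log n)$, and put $t=\lceil(1-\eps)\delta(G)p/(2k)\rceil$. There is a joint distribution of $H\sim\mathcal G_{kn}(G,p)$ and $G_1,\dots,G_t$, with $G_i\sim\kout(G)$ for each $i$, such that with probability $1-n^{-\omega(1)}$ the $G_i$ are edge-disjoint rainbow subgraphs of $H$.
\end{theorem}

\begin{remark}
In particular, if $\kout(G)$ fails to have some property with probability $o(1/t)$, then w.h.p.\ $H$ contains $t$ edge-disjoint rainbow subgraphs with that property.
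\end{remark}

The outline of the proof comes from~\cite{FKMS}: give every vertex a list of random colors, sort the lists into rainbow families using perfect matchings in an auxiliary bipartite graph, and attach edges to the lists independently of the colors. Both halves of this outline are carried out differently here.

For the colors, the proof in~\cite{FKMS} separates the entries of a list by multiplicity, controls the multiplicities with Talagrand's inequality, couples each class with a binomial bipartite graph, and then reassembles the lists. We keep repeated colors as parallel edges and apply the Gale--Ryser condition to the resulting multigraph. All that remains is one union bound, a condensed form of the calculation in~\cite[Lemma 2.4]{FKMS}.

For the edges, the proof in~\cite{FKMS} orients $G$ at random and compares three $k$-out models. We fix one orientation. A vertex keeps the outgoing edges it picks, and exchanges the incoming ones for spare edges set aside by its neighbors. If a vertex $x$ sets aside $\Bin(d(x)-k,p/2)$ edges, then by symmetry the exchange preserves the $k$-out distribution exactly. This is the new idea in the proof. It also closes a gap: we show in Section~\ref{sec:star} that the comparison used in~\cite{FKMS} does not hold for every $G$. That section is not needed for the theorems above.

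\subsection{Notation and Terminology}

We write $V=V(G)$ and $\delta=\delta(G)$, and $d(x)$ is the degree of $x$ in $G$. Subgraphs of $G$ are spanning and are identified with their edge sets. The notation $H\models\mathcal P$ means that $H$ has the property $\mathcal P$, and w.h.p.\ means with probability $1-o(1)$. Throughout, $k$ is fixed and $n$ is sufficiently large. A \emph{$q$-random subset} of a set contains each element independently with probability $q$. Equivalently, if the set has $a$ elements, it is a uniformly random subset of size $\Bin(a,q)$.

Given an integer $s\ge k$, we call the pairs $(x,j)\in V\times[s]$ \emph{slots}, and say that $(x,j)$ is a slot of $x$. A \emph{selection} is a set consisting of exactly $k$ slots of every vertex.

\section{Tools and auxiliary results}

After recalling two standard facts, we prove one lemma about the colors and one about the edges.

\subsection{Probabilistic tools}

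The only concentration inequality we need is the following (see~\cite[Section 2.1]{JLR}).

\begin{lemma}[Chernoff]\label{lem:chernoff}
Let $X$ have mean $\mu$, and be either hypergeometric or a sum of independent indicator variables. Then for $0<a<1$,
\[
\Pr[X\le(1-a)\mu]\le e^{-a^2\mu/2}\qquad\text{and}\qquad\Pr[X\ge(1+a)\mu]\le e^{-a^2\mu/3}.
\]
\end{lemma}

\subsection{Matchings in multigraphs}

We include the usual derivation of the Gale--Ryser condition to make clear that parallel edges are allowed. The two theorems it quotes can be found in~\cite{West}.

\begin{lemma}[Gale--Ryser]\label{lem:GR}
Let $t$ be a positive integer and let $M$ be a bipartite multigraph with parts $L$ and $R$ of size $N$. Suppose that for all $X\subseteq L$ and $Y\subseteq R$, the number $e(X,Y)$ of edges between $X$ and $Y$ satisfies
\begin{equation}\label{eq:cut}
e(X,Y)\ge t(|X|+|Y|-N).
\end{equation}
Then $M$ has $t$ edge-disjoint perfect matchings.
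\end{lemma}

\begin{proof}
Direct the edges from $L$ to $R$ with capacity $1$, and join a source to $L$, and $R$ to a sink, by arcs of capacity $t$. Every cut has capacity $t(N-|X|)+e(X,Y)+t(N-|Y|)\ge tN$ for some $X$ and $Y$. By the max-flow min-cut theorem there is an integral flow of value $tN$, that is, a $t$-regular spanning subgraph of $M$. By K\H{o}nig's theorem, a $t$-regular bipartite multigraph splits into $t$ perfect matchings.
\end{proof}

\begin{lemma}\label{lem:colors}
Fix $\eta\in(0,1)$. Let $m=\omega(\log n)$ and $t\le(1-\eta)m$ be positive integers, and put $s=km$. If the slots receive independent uniformly random colors from $[kn]$, then with probability $1-n^{-\omega(1)}$ there are $t$ disjoint rainbow selections.
\end{lemma}

\begin{proof}
Divide the slots of every vertex into $k$ groups of size $m$, so that there are $N=kn$ groups and $N$ colors. Form a bipartite multigraph in which every slot is an edge joining its group to its color. A perfect matching is a rainbow selection, so it suffices to verify~\eqref{eq:cut}.

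We may assume that $|X|+|Y|>N$. Put $u=\min\{|X|,|Y|\}\ge1$. The larger of the two sets has more than $N/2$ elements, and its complement has fewer than $u$. In particular, at most $2N^{2u}$ pairs $(X,Y)$ have a given value of $u$. The variable $e(X,Y)$ is binomial with mean $\mu=m|X||Y|/N\ge mu/2$. Since $(N-|X|)(N-|Y|)\ge0$, we also have $\mu\ge m(|X|+|Y|-N)$, so~\eqref{eq:cut} holds whenever $e(X,Y)\ge(1-\eta)\mu$. By Lemma~\ref{lem:chernoff}, the probability that it fails for some pair is at most
\[
\sum_{u\ge1}2N^{2u}e^{-\eta^2mu/4}=n^{-\omega(1)}.\qedhere
\]
\end{proof}

\subsection{Assigning edges to the slots}

The next lemma involves no colors. It fills the slots with distinct edges of $\mathcal G(G,p)$ so that every selection contains a random $k$-out.

\begin{lemma}\label{lem:edges}
Fix $\eta\in(0,1)$, and let $s=\omega(\log n)$ be an integer with $s\le(1-\eta)\delta p/2$. On a single probability space one can define a graph $H\sim\mathcal G(G,p)$, a graph $G_J\sim\kout(G)$ for every selection $J$, and an event $\mathcal E$ of probability $1-n^{-\omega(1)}$, with the following property. On $\mathcal E$ there is an injection $\varphi\colon V\times[s]\to E(H)$ such that $G_J\subseteq\varphi(J)$ for every selection $J$.
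\end{lemma}

\begin{proof}
Fix an orientation of $G$ in which the set $\In(x)$ of edges with head $x$ has size within $1/2$ of $d(x)/2$, for every $x$. (Join a new vertex to all vertices of odd degree, follow an Euler tour of each component, and delete the new vertex.) We proceed in three steps.
\begin{enumerate}[(I)]
\item Every vertex $x$ chooses a uniformly random ordering $e_x(1),\dots,e_x(d(x))$ of all its incident edges, and two numbers
\[
Z_x\sim\Bin(d(x),p),\qquad Q_x\sim\Bin(d(x)-k,p/2).
\]
All these choices are independent.
\item An edge with tail $x$ is put into $H$ if it is among the first $Z_x$ edges in the ordering of $x$. It is called \emph{spare} if it is among the $Q_x$ edges that follow $e_x(s)$ in this ordering, read cyclically. Let $S_y$ be the set of spare edges with head $y$.
\item Let $I_x$ be the set of slots $(x,j)$ with $e_x(j)\in\In(x)$, and let $\mathcal E$ be the event that
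\[
s+Q_x\le Z_x\quad\text{and}\quad|I_x|\le|S_x|\qquad\text{for all }x\in V.
\]
On $\mathcal E$, put $\varphi(x,j)=e_x(j)$ for $(x,j)\notin I_x$, and let $\varphi$ map $I_x$ into $S_x$ by a uniformly random injection, independently for each $x$.
\end{enumerate}

The first $Z_x$ edges in the ordering of $x$ form a $p$-random subset of the edges at $x$, and every edge is decided by its tail alone. Hence $H\sim\mathcal G(G,p)$. On $\mathcal E$, the spare edges with tail $x$ occupy positions between $s+1$ and $Z_x$ in the ordering of $x$, while the other values of $\varphi$ with tail $x$ occupy positions at most $s$. Hence $\varphi$ is an injection into $E(H)$.

\noindent\textbf{The probability of $\mathcal E$.}
The variable $|I_x|$ is hypergeometric with mean $(1+o(1))s/2$. The edges of $\In(x)$ have distinct tails, so they are spare independently, and one with tail $w$ is spare with probability $\mathbb E[Q_w]/d(w)=(1-o(1))p/2$. Thus $\mathbb E|S_x|=(1+o(1))d(x)p/4$. All the variables $Z_x,Q_x,|I_x|,|S_x|$ have mean $\omega(\log n)$. By Lemma~\ref{lem:chernoff}, with probability $1-n^{-\omega(1)}$ they are all within a factor $1\pm\eta/3$ of their means, and then for every $x$,
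\begin{align*}
s+Q_x&\le\big((1-\eta)+(1+\eta/3)\big)d(x)p/2=(1-\eta/3)d(x)p\le Z_x,\\
|I_x|&\le(1-2\eta/3+o(1))\delta p/4\le|S_x|.
\end{align*}

\noindent\textbf{The graphs $G_J$.}
Fix a selection $J$ and put $A_x=\{e_x(j):(x,j)\in J\}$. Then $\bigcup_xA_x\sim\kout(G)$. Let $F$ consist of the edges $e$ such that $e\in A_x$ for the tail $x$ of $e$, and let $B_y=(A_y\cap\In(y))\setminus F$. Thus
\[
\bigcup_xA_x=F\cup\bigcup_yB_y .
\]
We shall replace each $B_y$ by a set $B'_y$ of the same size, and take $G_J=F\cup\bigcup_yB'_y$.

Define $S'_y$ in the same way as $S_y$, except that the members of $A_x$ are skipped when counting off the $Q_x$ edges after $e_x(s)$. On $\mathcal E$ the count never wraps around, so $S'_y=S_y$. On $\mathcal E$, we let
\[
B'_y=\{\varphi(y,j):(y,j)\in J,\ e_y(j)\in B_y\},
\]
which gives $G_J\subseteq\varphi(J)$. Given the outcome of Step~(I), these sets are independent, and $B'_y$ is a uniformly random $|B_y|$-subset of $S'_y$. Outside $\mathcal E$, we simply sample the sets $B'_y$ with this same conditional distribution, using $\In(y)\setminus F$ in place of $S'_y$ if $|S'_y|<|B_y|$.

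To see that $G_J\sim\kout(G)$, it is enough to show that both $(B_y)_{y\in V}$ and $(B'_y)_{y\in V}$ have the following distribution.
\begin{quote}
$(*)$\quad Given $F$ and all the sizes $|B_y|$, the sets are independent, and the one indexed by $y$ is a uniformly random $|B_y|$-subset of $\In(y)\setminus F$.
\end{quote}

Revealing $F$ amounts to revealing $A_y\setminus\In(y)$ for every $y$. Given $F$, the sets $A_y\cap\In(y)$ are therefore independent uniformly random subsets of the sets $\In(y)$, of known sizes. Revealing also their intersections with $F$ gives $(*)$ for the $B_y$.

For the $B'_y$, condition on all the sets $A_x$; this determines $F$ and the $B_y$. The $Q_x$ edges counted off by $x$ form a uniformly random $Q_x$-subset of the $d(x)-k$ edges at $x$ outside $A_x$. By the choice of $Q_x$, this is a $(p/2)$-random subset of these edges, independently for each $x$. An edge with tail $x$ lies outside $A_x$ exactly when it lies outside $F$. Hence the $S'_y$ are independent $(p/2)$-random subsets of the sets $\In(y)\setminus F$. It follows that the $B'_y$ are independent, and that the distribution of $B'_y$ is invariant under all permutations of $\In(y)\setminus F$. As $|B'_y|=|B_y|$, this proves $(*)$ for the $B'_y$.
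\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

We first combine Lemmas~\ref{lem:colors} and~\ref{lem:edges} to obtain the stronger statement.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Put $\eta=\eps/2$, $m=\lfloor(1-\eta)\delta p/(2k)\rfloor$ and $s=km$. Since $(1-\eta)^2>1-\eps$, we have $t\le(1-\eta)m$. Take $H$, $\mathcal E$, $\varphi$ and the graphs $G_J$ from Lemma~\ref{lem:edges}. Independently of all these, color the slots as in Lemma~\ref{lem:colors}.

On $\mathcal E$, give each edge $\varphi(x,j)$ the color of the slot $(x,j)$. Give every edge of $H$ that is still uncolored a new independent uniform color. Because $\varphi$ is injective, the edge colors are independent and uniform given $H$, $\mathcal E$ and $\varphi$. So the colored graph $H$ has distribution $\mathcal G_{kn}(G,p)$.

If there are $t$ disjoint rainbow selections, choose such selections $J_1,\dots,J_t$ by a rule that depends only on the colors of the slots. Otherwise let every $J_i$ be $V\times[k]$. Put $G_i=G_{J_i}$. Since $J_i$ is independent of the family $(G_J)_J$, we have $G_i\sim\kout(G)$. With probability $1-n^{-\omega(1)}$, the event $\mathcal E$ holds and the $J_i$ are disjoint and rainbow. In this case the sets $\varphi(J_i)$ are disjoint rainbow subsets of $E(H)$, and $G_i\subseteq\varphi(J_i)$.
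\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $\eps<1$. Apply Theorem~\ref{thm:exact}. If the $G_i$ are edge-disjoint rainbow subgraphs of $H$, put $H_i=G_i$ for $i\in[t]$; otherwise let $H_1,\dots,H_t$ have no edges. Let $H_0$ consist of the remaining edges of $H$. Then (i)--(iii) hold, and (iv) follows from $\Pr[H_i\ne G_i]=n^{-\omega(1)}$.
\end{proof}

\section{The model $\kout^*(G)$}\label{sec:star}

The subgraphs built in~\cite{FKMS} follow a different model, $\kout^*(G)$: orient $G$ uniformly at random, and let every vertex pick $k$ of its outgoing edges at random, or all of them if it has fewer. Lemma~2.7 of~\cite{FKMS} asserts that
\[
\Pr[\kout(G)\models\mathcal P]\le\Pr[\kout^*(G)\models\mathcal P]+n^{-\omega(1)}
\]
whenever $\delta(G)=\omega(\log n)$ and $\mathcal P$ is increasing. The following example shows that this can fail, and explains why we did not use a random orientation in place of Lemma~\ref{lem:edges}.

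\begin{proposition}
Fix $k\ge2$, let $n$ be even and put $d=\lceil\log^2n\rceil$. There are an $n$-vertex graph $G$ with $\delta(G)=d$ and an increasing graph property $\mathcal P$ such that
\[
\Pr[\kout(G)\models\mathcal P]-\Pr[\kout^*(G)\models\mathcal P]\ge(k^2-o(1))/d^2 .
\]
\end{proposition}

\begin{proof}
Take an edge $xy$ and two disjoint cliques $C_x,C_y$ on $r=n/2-1$ further vertices each. Join $x$ to $d-1$ vertices of $C_x$ and $y$ to $d-1$ vertices of $C_y$. Let $\mathcal P$ say that the vertices can be split into two equal halves, each inducing a connected graph of minimum degree at least $k$. In a subgraph of $G$, the halves can only be $C_x\cup\{x\}$ and $C_y\cup\{y\}$.

In both models, by symmetry, a vertex $v$ picks a given incident edge with probability at most $k/d(v)$. So the event $\mathcal A$ that some clique vertex picks an edge to $x$ or $y$ has probability $O(d/n)$.

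Consider $\kout(G)$. Given that $\mathcal A$ fails, each clique spans a copy of $\kout(K_r)$. Its components have at least three vertices, so it is disconnected with probability at most
\[
\sum_{3\le j\le r/2}\binom rj\Big[\Big(\frac jr\Big)^{j}\Big(1-\frac jr\Big)^{r-j}\Big]^k\le\sum_{3\le j\le r/2}\binom rj^{1-k}=O(n^{-2}).
\]
With probability $(1-k/d)^2$, neither $x$ nor $y$ picks $xy$. Hence $\mathcal P$ holds with probability at least $(1-k/d)^2-O(d/n)$.

In $\kout^*(G)$, the vertex $x$ picks $xy$ with probability $\mathbb E[\min\{k,\Bin(d,1/2)\}]/d=k/d-e^{-\Omega(d)}$. The same holds for $y$, and the two events are disjoint. If one of them occurs and $\mathcal A$ fails, then $x$ or $y$ has fewer than $k$ neighbors in its clique. Hence $\mathcal P$ holds with probability at most $1-2k/d+O(d/n)$. The difference between the two bounds is $k^2/d^2-O(d/n)$.
\end{proof}

\end{document}
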